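\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cY{{\mathcal Y}}
\def\ga{{\mathfrak a}}
\def\gg{{\mathfrak g}}
\def\gm{{\mathfrak m}}
\def\osp{{\mathfrak{osp}}}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\str}{str}

\begin{document}
\pagestyle{plain}

\title{Triality of orthosymplectic $Y$-algebras with arbitrary labels}
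\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orthosymplectic $Y$-algebras are commutants of affine vertex superalgebras inside hook-type $\cW$-superalgebras. Gaiotto and Rap\v{c}\'ak conjectured that they are invariant under an action of $S_3$ which permutes three integer labels and transforms the level. Creutzig and Linshaw proved this for the $\Z_2$-invariant subalgebras when one label is as small as possible. We prove the conjecture at generic level for all labels, and for the full commutants, which contain a super Pfaffian field. The $\Z_2$-invariant subalgebras are in general not simple, and we determine all of their ideals.
\end{abstract}

\maketitle

\section{Introduction}

If $\cA$ is a subalgebra of a vertex algebra $\cV$, the fields of $\cV$ having regular operator products with $\cA$ form the \emph{commutant} $\Com(\cA,\cV)$. Vertex algebras defined by quite different data often turn out to be commutants. This is true of the unitary Virasoro minimal models \cite{GKO}, of the principal $\cW$-algebras of simply-laced type \cite{ACL}, and of Odake's algebra \cite{CL0}. Gaiotto and Rap\v{c}\'ak \cite{GR} organized many such coincidences into one conjecture. They attached a \emph{$Y$-algebra} to a junction of three interfaces in four-dimensional gauge theory, and predicted that permuting the interfaces does not change it. This symmetry is called \emph{triality}. The $Y$-algebras come in a unitary and an orthosymplectic series, and this paper concerns the second \cite[\S10]{GR}. Creutzig and Linshaw \cite{CL2} proved orthosymplectic triality for the eight families in which one label is as small as possible, after passing to $\Z_2$-invariants. Those algebras are simple, and the proof identifies them with simple quotients of the even spin algebra of Kanade and Linshaw \cite{KL}. For all other labels, one takes the commutant of an affine superalgebra which does not act semisimply. The result is not simple, so its simple quotient no longer determines it.

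We label the orthosymplectic $Y$-algebras by triples $K=(K_1,K_2,K_3)$ of positive integers, at most one of which is odd, and by triples $h=(h_1,h_2,h_3)$ with $h_1+h_2+h_3=0$. The level is $\Psi=-h_2/h_1$. The definition of $Y_K(h)$ is recalled in Section 2. The four parity patterns of $K$ give the four families of \cite{GR}, and the cases treated in \cite{CL2} are those with $\min K_i\le 2$. Our main result (Theorem \ref{main}) is that for transcendental $\Psi$,
$$Y_{K_1,K_2,K_3}(h_1,h_2,h_3)\cong Y_{K_{\pi(1)},K_{\pi(2)},K_{\pi(3)}}(h_{\pi(1)},h_{\pi(2)},h_{\pi(3)})$$
for every $K$ and every $\pi\in S_3$. No orbifold is taken. There is a $\Z_2$-grading $Y_K=Y_K^+\oplus Y_K^-$, and we show that $Y_K^+$ is the quotient of an algebra of type $\cW(2,4,6,\dots)$ by a singular vector of weight $\frac12K_1K_2K_3$. If no $K_i$ equals $1$, then $Y_K^-$ is a simple $Y_K^+$-module generated by a super Pfaffian field of weight $\frac12(K_1-1)(K_2-1)(K_3-1)$. As in \cite{CL2}, we define the $Y$-algebras as commutants and work at generic level. We make no claim about special levels.

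Our starting point is the method used in \cite{CL0} to recognize Odake's algebra. One deletes the affine currents from each element of a commutant. This maps the commutant bijectively onto a ring of invariants and so determines its character, and the simplicity of Odake's algebra completes the identification. We show that this projection remains bijective for supergroups. In place of simplicity, we use the fact that the ideals of a suitable covering algebra form a chain. The Pfaffian field lies outside this covering algebra and needs a separate argument. Its highest weight is obtained by interpolating the highest weights of the singular vectors which generate the chain. In the last section, we write out the smallest case with $\min K_i\geq 3$.

Several ingredients have precedents. The use of Sergeev's invariant theory for $Y$-algebras with general labels was proposed, for the unitary series, in \cite{CL1}. The symmetric parameters for the even spin algebra are due to Proch\'azka \cite{P}, who also studied its singular vectors and their relation to $Y$-algebras. Affine and vertex algebras in Deligne's categories appear in \cite{E,Ze}. Our chain of ideals parallels results on $\cW_{1+\infty}$ \cite{KR} and on tensor ideals \cite{Co}. Constraining three-point functions by level one null vectors is a standard technique for $\cW$-algebras \cite{BW}.

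\section{Vertex algebras}

We follow the conventions of \cite{K}, and vertex algebras may have odd elements. We write $a(z)=\sum a_{(k)}z^{-k-1}$, and $a_k=a_{(k+d-1)}$ if $a$ has weight $d$. The weight $d$ subspace of $\cV$ is $\cV[d]$, and $C_1(\cV)$ is the span of all $\partial a$ and $a_{(-1)}b$ with $a,b$ of positive weight.

We call $\Psi$ \emph{generic} if it is transcendental over $\Q$. Our algebras are defined over $\Q(\Psi)$. By applying automorphisms of $\C$, a statement about them which holds for all but countably many $\Psi$ holds for every generic $\Psi$. From now on $\Psi$ is generic.

\begin{example}[Hook-type $\cW$-superalgebras]
Fix $n\ge0$ and set $\sigma=(-1)^{n+1}$. Let $E$ be a superspace of superdimension $t$ with a nondegenerate even form $\langle,\rangle$, which is supersymmetric if $\sigma=1$ and super skew-symmetric if $\sigma=-1$. Let $U$ be the even irreducible $\mathfrak{sl}_2$-module of dimension $n$, whose invariant form has the same symmetry. Set
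$$\ga=\osp(E)\subset\gg=\osp(U\oplus E),\qquad (x|y)=\tfrac12\str(xy).$$
The dual Coxeter numbers of $\ga$ and $\gg$ are $t-2\sigma$ and $n+t-2\sigma$. The \emph{shifted level} is the level plus the dual Coxeter number.

For $n\ge1$, let $\cW(E)$ be the $\cW$-algebra of $\gg$ at shifted level $\Psi$ attached to the $\mathfrak{sl}_2$-triple $e,x,f$ acting on $U$. For $n=0$, let $\cW(E)$ be the affine vertex algebra of $\ga$ at shifted level $\Psi$, tensored with the $bc\beta\gamma$-system generated by $E$. By \cite{KW}, $\cW(E)$ is freely generated by currents $X^\xi$ for $\xi\in\ga$, fields $w^2,w^4,\dots,w^{2\lfloor n/2\rfloor}$ of the indicated weights, and a copy $G$ of $E$ in weight $\frac{n+1}2$. The currents, which for $n=0$ are the diagonal ones, generate an affine vertex algebra $V(\ga)$ of shifted level $\Psi-1$.
\end{example}

\begin{example}[The even spin algebra]
The vertex algebra $\cW^{\rm ev}(c,\lambda)$ of \cite{KL} is defined over $\C[c,\lambda]$. It is freely generated by a Virasoro field of central charge $c$, a primary field $W^4$ of weight $4$, and the fields $W^{j+2}=W^4_{(1)}W^j$ for $j=4,6,\dots$. Given $h$ and a scalar $r$, put $p=h_1h_2h_3$ and $q=\frac12(h_1^2+h_2^2+h_3^2)$, and define
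\begin{equation}\label{params}
c=\frac{r^3-qr+p}{2p},\qquad
\lambda=\frac{r^5-20qr^3-91pr^2+19q^2r+49pq}{14\,p\,(c-1)(5c+22)(r^2-7q)}.
\end{equation}
All we need to know about $\lambda$ is that it is a rational function of $(h,r)$ of degree zero which is symmetric in the $h_i$.
\end{example}

\subsection{The commutant construction}
Let $K$ be a triple as in the introduction with $K_3\ge K_2$. Set $n=K_3-K_2$ and
$$E=E_K=\begin{cases}\C^{K_2-1|K_1-2}, & n\text{ odd},\\ \C^{K_2-2|K_1-1}, & n\text{ even},\end{cases}
\qquad Y_K(h)=\Com(V(\ga),\cW(E)).$$
For $K_3<K_2$ one defines $Y_K(h)$ by exchanging the indices $2$ and $3$. We have $t=\sigma+K_2-K_1$, so that
\begin{equation}\label{defr}
r:=K_1h_1+K_2h_2+K_3h_3=(\sigma-t)h_1+nh_3.
\end{equation}
For an even integer $j$ with $j>-\min K_i$, the triple $K+j=(K_1+j,K_2+j,K_3+j)$ has the same $n$, $t$ and $r$ as $K$.

A reflection in the orthogonal factor of $OSp(E)$ acts on the $\ga$-invariants of any $OSp(E)$-module. We mark its eigenspaces by superscripts $\pm$. Thus $Y_K=Y_K^+\oplus Y_K^-$.

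\begin{thm}[\cite{CL2}]\label{known}
If $E$ is purely even of sufficiently large dimension, then $Y_K^+(h)$ is the simple quotient of $\cW^{\rm ev}(c,\lambda)$, where $c,\lambda$ are given by \eqref{params} and \eqref{defr}.
\end{thm}

These are the families 1B, 1D and 2C of \cite{CL2}. All eight truncation curves in that paper are obtained from one rational parametrization in variables $\psi,n,m$. It becomes \eqref{params} on setting $h=(1,-2\psi,2\psi-1)$ and $r=2(n-m+2m\psi)$.

Next we recall some invariant theory. Let $P$ have a basis $p_0,p_1,\dots$, where $p_a$ has weight $\frac{n+1}2+a$, and regard $E\otimes p_a$ as $\partial^aG$. Then $\Sym(E\otimes P)=\bigoplus_\nu S_\nu E\otimes S_\nu P$, where $S_\nu$ is the Schur functor of a partition $\nu$. There are quadratic invariants $\omega_{ab}=\langle\partial^aG,\partial^bG\rangle=\sigma\omega_{ba}$. Let $\cP$ be the polynomial ring on these symbols. It is the multiplicity-free sum of the $S_\nu P$ with $\nu$ \emph{even}, meaning that all rows (if $\sigma=1$) or all columns (if $\sigma=-1$) have even length.

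We write $a^b$ for the rectangle with $b$ rows of length $a$. The lowest weight space of $S_{a^b}P$ is a line $\ell_{a,b}$ in weight $\frac12ab(n+b)$, and the next weight space is also a line. Let $\cP_{a,b}\subset\cP$ be the sum of the $S_\nu P$ with $\nu\supset a^b$.

\begin{thm}\label{invt}
\begin{enumerate}
\item \cite{Ab,AdF} If $a^b$ is even, $\cP_{a,b}$ is the ideal of the ring $\cP$ generated by $S_{a^b}P$.
\item \cite{S,LZ} The map $\cP\to\Sym(E_K\otimes P)^+$ is surjective with kernel $\cP_{K_1,K_2}$.
\item \cite{S,LZ} If some $K_i=1$, then $\Sym(E_K\otimes P)^-=0$. Otherwise it is generated as a $\cP$-module by one copy of $S_{(K_1-1)^{K_2-1}}P$, the space of super Pfaffians.
\end{enumerate}
\end{thm}

In (2) and (3), the case $\sigma=-1$ follows from the case $\sigma=1$ by reversing the parity of $E$, which transposes partitions.

\section{Some general features of $\cW(E)$ and $Y_K$}

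We fix $n$ and make $t$ a variable. Let $S$ be the localization of $\Q[\epsilon,t]$ at $1+\epsilon\Q[\epsilon,t]$, and put $\hbar=\epsilon^2$. Since $\epsilon$ lies in the Jacobson radical of $S$, a map of finitely generated projective $S$-modules is invertible if it is invertible modulo $\epsilon$.

Let $\cD$ be Deligne's category over $S$ generated by an object of dimension $t$ with a form of symmetry $\sigma$ \cite{D}. Its morphisms are linear combinations of Brauer diagrams. Each superspace $E$ gives an \emph{evaluation} functor on $\cD$, under which $t\mapsto\operatorname{sdim}E$ and $\epsilon\mapsto\Psi^{-1/2}$. An identity in $\cD$ holds as soon as it holds for infinitely many purely even $E$, or infinitely many purely odd $E$. We refer to this as \emph{interpolation}. A vertex algebra in $\cD$ is a sequence of objects indexed by the weight, with products that are morphisms in $\cD$.

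\begin{lemma}\label{family}
There is a vertex algebra $\cW$ in $\cD$ which evaluates to $\cW(E)$ for every $E$. Modulo $\epsilon$, it is the tensor product of three free field algebras whose structure constants do not depend on $t$. These are the Heisenberg algebra of $\ga$, a simple algebra $\cF$ generated by the $w^i$, and an algebra with $G^x(z)G^y(w)\sim\kappa\langle x,y\rangle(z-w)^{-n-1}$, where $\kappa\ne0$.
\end{lemma}

\begin{proof}
For $n=0$, take the generators $\epsilon X$ and $G$. Let $n\ge1$. By \cite[Theorem 4.1]{KW} and its proof, $\cW(E)$ is the space of degree zero cocycles in a complex $C$. This complex is freely generated by fields of positive weight indexed by $\gg_{\le0}$, $\gg_{1/2}$ and $\gg_{>0}^*$. These spaces are sums of copies of $\C$, $E$ and $\ga$, and the operator products and the differential are given by Brauer diagrams. Replace $f$ by $\hbar^{-1}f$, and multiply the generators of the first two kinds by $\hbar$. All coefficients are then polynomials in $\hbar$ and $t$, and the operator products are divisible by $\hbar$. So $C$ is defined in $\cD$.

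The complex $C$ has a filtration, finite in each weight, whose associated graded is a Koszul complex. The decomposition $\gg=\gg^f\oplus[e,\gg]$ involves only the $\mathfrak{sl}_2$-module $U$, and it contracts this Koszul complex onto the differential polynomials in $\gg^f$. The homological perturbation lemma turns this into a contraction of $C$. Contractions survive evaluation and base change. We obtain a vertex algebra $\widetilde\cW$ in $\cD$, freely generated by $\gg^f$, which evaluates to $\cW(E)$. Modulo $\hbar$ it evaluates to the classical $\cW$-algebra, and its generators become the coordinates on the Slodowy slice.

Define $\cW$ by dividing the generators of $\widetilde\cW$ by $\epsilon$. Modulo $\epsilon$, only the constant terms of the classical brackets remain. These are found by linearizing the Hamiltonian reduction, which can be done separately on the summands of $\gg=\ga\oplus\osp(U)\oplus(U\otimes E)$. They are therefore given by the invariant forms, with coefficients independent of $E$. They are nondegenerate by \cite[\S3]{CL1}.
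\end{proof}

Using symmetrized Poincar\'e--Birkhoff--Witt monomials with the currents on the left, write $\cW=\cM\oplus\cN$. Here $\cN$ is the sum of the images of the $X_{-j}$ for $j>0$, and $\cM\cong\cF\otimes\Sym(E\otimes P)$ is spanned by the monomials without currents. Let $\phi:\cW\to\cM$ be the projection. This is the analogue of the map $\phi_k$ in \cite{CL0}.

\begin{lemma}\label{proj}
The map $\phi$ restricts to an isomorphism from the joint kernel of the $X_j$, $j>0$, onto $\cM$. This remains true after evaluation or base change, and it also holds for $\widetilde\cW$.
\end{lemma}

\begin{proof}
The zero mode of the Sugawara vector is $L_0^\ga=\Lambda+\Gamma$, where
$$\Lambda=\frac1{\Psi-1}\sum_{j>0}\sum_\xi X^\xi_{-j}X^{\xi'}_j,\qquad
\Gamma=\frac1{2(\Psi-1)}\sum_\xi X^\xi_0X^{\xi'}_0,$$
and $\{\xi\},\{\xi'\}$ are dual bases. Both operators are defined over $S$. Modulo $\epsilon$ we have $\Gamma=0$, and $\Lambda$ measures the total weight of the currents in a monomial. On $\widetilde\cW$ the same is true up to terms which raise the polynomial degree. Hence $\Lambda$, which maps $\cW$ into $\cN$, is invertible on $\cN$, and $\cW=\ker\Lambda\oplus\cN$.

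Clearly $\ker\Lambda$ contains the joint kernel. Conversely, let $B$ be the restriction of $X_j$ to a weight space of $\ker\Lambda$, where $j>0$. From $[L_0^\ga,X_j]=-jX_j$ we get $(L_0^\ga+j)B-B\Gamma=0$. The linear operator applied to $B$ here is invertible modulo $\epsilon$, so $B=0$. The inverses used in this argument survive evaluation and base change.
\end{proof}

Let $\cY\subset\Hom(\one,\cW)$ be the commutant of the currents, and define $\widetilde\cY$ similarly. These are ordinary vertex algebras over $S$. Taking invariants in Lemma \ref{proj} gives linear isomorphisms
\begin{equation}\label{phi}
\phi:\cY\to S\otimes\cF\otimes\cP,\qquad \phi:Y_K^\pm\to\cF\otimes\Sym(E_K\otimes P)^\pm.
\end{equation}
They are compatible with evaluation. They are defined over $S$ and over $\Q[\epsilon]_{(\epsilon)}$ respectively, and they respect all products modulo $\epsilon$.

Let $\cA=\cY\otimes_S\C$ be the specialization at $t=\operatorname{sdim}E_K$. It does not change when $K$ is replaced by $K+j$. By \eqref{phi} and Theorem \ref{invt}, evaluation is a surjection $\cA\to Y_{K+j}^+$. Its kernel $\cI_j$ satisfies
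\begin{equation}\label{kernel}
\phi(\cI_j)=\cF\otimes\cP_{K_1+j,K_2+j}.
\end{equation}
The lowest weight space of $\cI_j$ is therefore a line, in weight
$$\Delta_j=\tfrac12(K_1+j)(K_2+j)(K_3+j).$$

The difference of the conformal vectors of $\cW$ and $V(\ga)$ is a conformal vector $T$ for $\cY[\epsilon^{-1}]$. We denote its modes by $L_k$. By Theorem \ref{known} and interpolation, its central charge is given by \eqref{params}, with $r=(\sigma-t)h_1+nh_3$. For integer $t$ and $h_1=1$, $2c$ is an integer polynomial in $\Psi$ divided by $\Psi(\Psi-1)$. If it is constant then it is an integer, so $5c+22\ne0$.

\begin{lemma}\label{gen}
The algebra $\cA$ is freely generated by fields of weights $2,4,6,\dots$. The first two can be taken to be $T$ and a primary field $W$, whose coefficients are rational in $t$ and regular at the integers. Moreover
\begin{equation}\label{climb}
\cA[d]=W_{(1)}\cA[d-2]+C_1(\cA)[d]\qquad(d\ge5).
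\end{equation}
In particular, $T$ and $W$ generate $\cA$, and $W_{(1)}W\ne0$.
\end{lemma}

\begin{proof}
The algebra $\cF\otimes\cP$ is freely generated by the $w^i$ and the $\omega_{0b}$ with $b\equiv n+1\pmod 2$. There is one of these in each positive even weight, so the first claim follows from \eqref{phi}. We show that the generators $u_2,u_4,\dots$ can be chosen so that $(u_4)_{(1)}u_j$ is a nonzero multiple of $u_{j+2}$ modulo $C_1$, for $j\ge4$. It suffices to check this in $\cY/\epsilon\cY$, or in the Poisson vertex algebra $\widetilde\cY/\hbar\widetilde\cY$, with a coefficient independent of $t$.

For $n=0$, Wick's theorem gives $(\omega_{03})_{(1)}\omega_{0b}=\pm2\kappa(b+3)\,\omega_{0,b+2}$ modulo derivatives, for odd $b$.

Let $n\ge1$. By interpolation we may take $E$ purely even. Put $V=U\oplus E$. By \cite[\S\S1.1--1.3]{DKV}, there is a pseudodifferential operator $\cL=\partial^n+\sum_{j\ge1}u_j\partial^{n-j}$ of Adler type with coefficients in the classical $\cW$-algebra of $(\mathfrak{gl}(V),f)$. It is a quasideterminant of $\partial+f+Z$, where $f+Z$ runs over the Slodowy slice. Modulo the ideal generated by derivatives, the Adler identity gives
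$$\cL(z)_{(0)}\cL(w)\equiv0,\qquad
\cL(z)_{(1)}\cL(w)\equiv\frac{\cL'(w)\cL(z)-\cL(w)\cL'(z)}{z-w}.$$
The coefficient of $z^{n-4}w^{n-j}$ shows that $(u_4)_{(1)}u_j\equiv-(j+2)u_{j+2}$ modulo derivatives and products.

Let $\theta$ be the involution of $\mathfrak{gl}(V)$ with fixed subalgebra $\gg$. It fixes the $\mathfrak{sl}_2$-triple and sends $\cL$ to $(-1)^n\cL^*$. For even $j$, the element $\frac12(u_j+\theta u_j)$ thus differs from $u_j$ by derivatives of lower $u_i$. Since the zeroth products vanish modulo derivatives, these elements satisfy the same congruence. Restricting $\theta$-invariant differential polynomials from $\mathfrak{gl}(V)$ to $\gg$ preserves brackets, up to the normalization of the form. This is because their partial derivatives in the anti-invariant directions vanish on $\gg$. On the slice of $\gg$, taking a Schur complement gives
$$\cL=\cL_U+\kappa'\langle G,(\partial+X)^{-1}G\rangle,$$
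where $\kappa'\ne0$ is a constant and $\cL_U$ is the Drinfeld--Sokolov operator of $\osp(U)$. The coefficients of $\cL$ are invariant under the gauge transformations generated by the currents, so they lie in $\widetilde\cY/\hbar\widetilde\cY$. Setting $X=0$ shows that the $u_j$ with $j$ even generate it freely. This proves the claim.

The space $\cA[2]$ is a line, so it is spanned by $T$. Make $u_4$ quasi-primary by adding a multiple of $\partial^2T$. The quasi-primary field $\Theta=\ :TT:-\frac3{10}\partial^2T$ satisfies $L_2\Theta=\frac15(5c+22)T\neq 0$. Adding a multiple of $\Theta$ therefore gives a primary field $W$. The operators $(:TT:)_{(1)}$ and $(\partial^2T)_{(1)}$ map fields of positive weight into $C_1(\cA)$, and all odd weight spaces lie in $C_1(\cA)$. This proves \eqref{climb}. If $W_{(1)}W$ were zero, then by skew-symmetry $T$ and $W$ would close under operator products. They would then strongly generate $\cA$, which is impossible in weight $6$.
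\end{proof}

\section{The ideals of $\cA$}

We first work at $\epsilon=0$, over any field of characteristic zero, with $t=\operatorname{sdim}E_K$.

\begin{lemma}\label{limit}
Every nonzero proper ideal of the vertex algebra $\cF\otimes\cP$ has the form $\cF\otimes\cP_{K_1+j,K_2+j}$, with $j$ even and $j>-\min K_i$. If $\min K_i\ge2$, the module $\cF\otimes\Sym(E_K\otimes P)^-$ is simple.
\end{lemma}

\begin{proof}
The Fock space $\cF$ is absolutely irreducible. So in either case a nonzero submodule has the form $\cF\otimes N$, where $N$ is stable under the modes of the $\omega_{ab}$.

Let $v\in N$. The Taylor coefficients of $:\langle G(z),G(w)\rangle:v$ along $z=w$ have coefficients in $N$. Modulo $N$, each weight component of this series is a Laurent polynomial which vanishes to infinite order on the diagonal, so it is zero. Hence $N$ is stable under each coefficient of $:\langle G(z),G(w)\rangle:$. Up to nonzero scalars, these coefficients are the multiplications by the $\omega_{ab}$, the elementary matrices in $\mathfrak{gl}(P)$, and the contractions. In particular $N$ is a sum of modules $S_\nu P$.

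Let $\nu$ be minimal under inclusion among the partitions occurring in $N$, and suppose that $d=|\nu|>0$. By Pieri's rule, all contractions vanish on $S_\nu P$. Its multilinear part is thus an irreducible $S_d$-module of type $\nu$, consisting of traceless $\ga$-invariant tensors $v\in E^{\otimes d}$. In the case of $\cP$, we take $E=E_{K+j}$ with $j$ large, so that evaluation is injective in this degree.

The operator $\sum\xi\otimes\xi'$ acts on $E\otimes E$ as the flip minus an operator which factors through the contraction. The Casimir element acts on $E$ by $t-\sigma$. Apply $\xi'$ in the last tensor factor to the equation $\xi v=0$, and sum over $\xi$. This gives
$$(t-\sigma)v+\sum_{i<d}(i\ d)\,v=0.$$
The eigenvalues of the Jucys--Murphy element $\sum_{i<d}(i\ d)$ are the contents of the removable boxes of $\nu$. So $\nu$ has just one removable box, of content $\sigma-t=K_1-K_2$. That is, $\nu=(K_1+j)^{K_2+j}$ for some integer $j$.

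These rectangles are nested, so $N$ has a unique minimal partition. In $\cP$, the rectangle is even exactly when $j$ is even, and Theorem \ref{invt}(1) gives $N=\cP_{K_1+j,K_2+j}$. In $\Sym(E_K\otimes P)^-$, Theorem \ref{invt}(3) forces $j\ge-1$, while $S_\nu E_K\ne0$ forces $j<0$. So $N$ contains the super Pfaffians, which generate the whole module.
\end{proof}

\begin{thm}\label{ideals}
\begin{enumerate}
\item The nonzero proper ideals of $\cA$ are exactly the $\cI_j$. Each is generated by its lowest weight line.
\item If some $K_i=1$, then $Y_K^-=0$. Otherwise $Y_K^-$ is a simple $\cA$-module of lowest weight $\Delta_{-1}$, and its first two weight spaces are lines. It is odd if all $K_i$ are even, and is even otherwise.
\item The vertex algebra $\cW(E)$ is simple.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a valuation ring $R$ of $\C$ which dominates $\Q[\Psi^{-1/2}]_{(\Psi^{-1/2})}$. Ideals and submodules are graded, since there is a conformal vector. Their intersections with the $R$-forms are direct summands in each weight. So each one degenerates to an ideal or submodule at $\epsilon=0$, over the residue field of $R$, with the same character. By Lemmas \ref{family} and \ref{limit}, this proves (3) and the simplicity in (2).

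It also shows that a nonzero proper ideal $I\subset\cA$ has the character of some $\cI_j$. Then $I+\cI_j$ has lowest weight $\Delta_j$, so it has this character too, and $I=\cI_j$. Applying this to the ideal generated by the lowest weight line of $\cI_j$ completes (1).

The remaining claims follow from \eqref{phi} and Theorem \ref{invt}(3), since $\cF$ and $\cP$ vanish in weight one. For the parity, an element of $\Sym(E_K\otimes P)^-$ has even degree in the symplectic part of $E_K$. Its degree in the orthogonal part is congruent modulo $2$ to the dimension of that part.
\end{proof}

In particular, $Y_K^+$ has exactly $\lfloor\frac12(\min K_i-1)\rfloor$ nonzero proper ideals, and the corresponding quotients are $Y^+_{K-2},Y^+_{K-4},\dots$.

\section{The even spin structure}

Let $(K',h')$ be a permutation of $(K,h)$, with $K_3\ge K_2$ and $K_3'\ge K_2'$. We mark objects attached to $(K',h')$ by a prime. Note that $r'=r$ and $\Delta_j'=\Delta_j$.

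For some $K$ the formula for $\lambda$ is singular, so we cannot simply specialize $\cW^{\rm ev}(c,\lambda)$. We deform $r$ instead. Let $\mathbb F$ be the field of Puiseux series in a variable $s$, with valuation ring $\cO$ and maximal ideal $\gm$. Define $A=\cY\otimes_S\cO$ by $\epsilon\mapsto\Psi^{-1/2}$ and $t\mapsto\operatorname{sdim}E_K-s/h_1$, and define $A'$ in the same way. In both algebras $r$ is replaced by $r+s$, and the special fibres are $\cA$ and $\cA'$.

\begin{lemma}\label{generic}
There is an isomorphism $A\otimes\mathbb F\cong A'\otimes\mathbb F$ which preserves $T$.
\end{lemma}

\begin{proof}
We show that $A\otimes\mathbb F$ is the even spin algebra with the parameters \eqref{params} evaluated at $(h,r+s)$. The lemma then follows from the symmetry of \eqref{params}.

Evaluate $\cY$ on a purely even space of large dimension $m$. By Theorem \ref{known}, the image is the simple quotient of $\cW^{\rm ev}(c,\lambda)$. By \eqref{kernel}, and since $\cY$ and $\cW^{\rm ev}$ have the same character, both maps onto this image are bijective up to a weight which tends to infinity with $m$. The primary fields of weight $4$ form a line, so $W^4=\alpha_mW$. By simplicity, $W_{(7)}W\ne0$. Comparing it with $W^4_{(7)}W^4$ shows that $\alpha_m^2$ is the value at $t=m$ of a fixed rational function of $t$.

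Infinitely many of the points $(m,\alpha_m)$ therefore lie on one irreducible curve, whose function field embeds in $\mathbb F$ over $\C(t)$. Over this field, put $W^4=\alpha W$ and define $W^6,W^8,\dots$ recursively. Each operator product relation of $\cW^{\rm ev}(c,\lambda)$ holds at infinitely many points of the curve, and hence identically. Since $\cW^{\rm ev}$ is freely generated, we obtain a homomorphism from it to $A\otimes\mathbb F$. It is bijective in each weight, because this is so at $t=m$ for large $m$.
\end{proof}

\begin{thm}\label{plus}
There is an isomorphism $\cA\cong\cA'$ which preserves $T$ and takes $\cI_j$ to $\cI_j'$ for all $j$. Consequently $Y_K^+(h)\cong Y_{K'}^+(h')$.
\end{thm}

\begin{proof}
By Lemma \ref{generic}, we may regard $A$ and $A'$ as subalgebras of one vertex algebra over $\mathbb F$. By Lemma \ref{gen} and Nakayama's lemma, they are generated over $\cO$ by $T,W$ and by $T,W'$, respectively. Since $5c+22\neq 0$, the primary fields of weight $4$ form a line, so $W'=uW$. Exchanging the two algebras if necessary, we may assume that $u\in\cO$. Then $A'\subset A$.

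Suppose that $u\in\gm$. For $i=1,2$, let $J_i$ be the image of $A'\cap u^iA$ in $\cA'=A'/\gm A'$. These are proper ideals. The ideal $J_1$ contains $W'$. The ideal $J_2$ contains $W'_{(1)}W'$, which is nonzero in $\cA'$ by Lemma \ref{gen}. But $J_2$ does not contain $W'$, as taking the coefficient of $W$ would give $u\in u^2\cO+u\gm$. So $\cA'$ has two distinct nonzero proper ideals of lowest weight at most $6$. This contradicts Theorem \ref{ideals}, because the second smallest of the $\Delta_j$ is at least $\frac12\cdot3\cdot4\cdot4=24$.

Hence $u$ is a unit, $A=A'$, and $\cA\cong\cA'$. By Theorem \ref{ideals}, the ideals correspond according to their lowest weights.
\end{proof}

\section{The Pfaffian field}

It remains to treat $Y_K^-$, so we assume that $\min K_i\ge2$. For even $j\ge0$, let $v_j$ span the lowest weight space of $\cI_j$. Let $v_{-1}$ span the lowest weight space of $Y_K^-$; this is the Pfaffian field. Define scalars $w_j$ by $W_0v_j=w_jv_j$.

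We will use the following observation. Let $v$ span the lowest weight space of a module, with $L_0v=\Delta v$, $W_0v=wv$ and $\Delta\ne0$. Suppose that the next weight space is a line. Then it is spanned by $L_{-1}v$, and the relations $[L_k,W_l]=(3k-l)W_{k+l}$ give
\begin{equation}\label{null}
W_{-1}v=\frac{2w}\Delta L_{-1}v,\qquad W_1L_{-1}v=4wv=\frac{2w}{\Delta}L_1L_{-1}v.
\end{equation}

\begin{lemma}\label{rational}
There is a rational function of $j$ which is regular with value $w_j$ at each of $j=-1,0,2,4,\dots$.
\end{lemma}

\begin{proof}
The operator $W_0$ commutes with the currents, so it acts on $\cM\cong\cW/\cN$ by a morphism in $\cD$, with coefficients regular at integer $t$. For $a,b\ge1$, compress it to the direct summand $S_{a^b}E\otimes\ell_{a,b}$. Every Brauer diagram is either a permutation or factors through a contraction. The compression is therefore a scalar $w(a,b)$, rational in $t$ and regular at the integers, plus a morphism which kills traceless tensors. So any traceless eigenvector of $W_0$ in this summand has eigenvalue $w(a,b)$.

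By \eqref{kernel} and Theorem \ref{invt}, $\phi(v_j)$ lies in the summand with $(a,b)=(K_1+j,K_2+j)$. For even $j$ we evaluate on $E_{K+j+2}$ here. It is traceless, because a contraction would lie in $\cP_{a,b}$, or in $\Sym(E_K\otimes P)^-$, and would have too small a degree. Thus
\begin{equation}\label{diag}
w_j=w(K_1+j,K_2+j)\qquad\text{at }t=\operatorname{sdim}E_K.
\end{equation}

To find how $w(a,b)$ depends on $a$ and $b$, take $E$ purely odd and of large dimension. Then $\ga$ is a simple Lie algebra. Let $G^1,G^2,\dots$ span an isotropic subspace of $E$. By Lemma \ref{proj}, there is a unique $v_{a,b}\in\cW(E)$ which is killed by the $X_j$ for $j>0$ and satisfies
$$\phi(v_{a,b})=\prod_{i=1}^a\prod_{k=0}^{b-1}\partial^kG^i.$$
This monomial is a traceless highest weight vector for $\ga$. By Howe duality in the stable range, the multiplicity space of the corresponding $\ga$-module in $\cM$ agrees in low weights with $\cF\otimes\cP\otimes S_{a^b}P$. Its first two weight spaces are lines. So $v_{a,b}$ satisfies \eqref{null} with $w=w(a,b)$ and
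$$\Delta=\Delta(a,b)=\frac{ab}2\Big(n+b-\frac{t-\sigma+a-b}{\Psi-1}\Big),$$
where the last term is the eigenvalue of $\Gamma$. Put $x(a,b)=w(a,b)/\Delta(a,b)$, and let $z_{a,b}\in\C^2$ be the point $(\Delta(a,b),x(a,b))$. We claim that each of the triples
\begin{equation}\label{triples}
z_{a+1,b},\ z_{1,b},\ z_{a,b}\qquad\text{and}\qquad z_{a,b+1},\ z_{a,1},\ z_{a,b}
\end{equation}
is collinear.

For the first triple, let $v=v_{a+1,b}$ and $v''=v_{a,b}$, and let $v'$ be the analogue of $v_{1,b}$ built from $G^{a+1}$. For the second, let $v=v_{a,b+1}$, $v'=v_{a,1}$ and $v''=v_{a,b}$. Let $\zeta(y)$ be the coefficient of the monomial $\phi(v)$ in $\phi(y)$. At $\epsilon=0$ the $G^i$ anticommute and have no contractions, and one reads off that $\zeta(v'(1)v'')\ne0$. So this number is nonzero for generic $\Psi$, and we normalize it to be $1$.

Write $(\Delta,x)$, $(\Delta',x')$, $(\Delta'',x'')$ for the points attached to $v,v',v''$. The positive modes of $T$ and $W$ kill $v'$ and $v''$, and $\zeta$ kills the images of their negative modes. Hence
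$$\zeta\big(T(z)v'(1)v''\big)=\frac{Q_2(z)}{z^2(z-1)^2},\qquad
\zeta\big(W(z)v'(1)v''\big)=\frac{Q_4(z)}{z^4(z-1)^4},$$
where $Q_2=\Delta''+(\Delta'-\Delta-\Delta'')z+\Delta z^2$, and $Q_4$ is a polynomial of degree at most $4$. By \eqref{null}, the two leading terms of $Q_4$ at $z=0$, $1$ and $\infty$ agree with those of $\frac{x''}{\Delta''}Q_2^2$, $\frac{x'}{\Delta'}Q_2^2$ and $\frac x\Delta Q_2^2$, respectively. These terms determine the three residues of $Q_4\,dz/z^2(z-1)^2$. Their sum is zero, which gives
$$x''(\Delta'-\Delta)+x'(\Delta-\Delta'')+x(\Delta''-\Delta')=0.$$
This proves the claim for these $E$, and by interpolation it holds for all $t$.

Now set $t=\operatorname{sdim}E_K$. Letting $\Psi\to\infty$ shows that $\Delta(a,b)$ is nonzero, and that it is injective in each argument. By \eqref{triples} and induction, the points $z_{a,b}$ with $b$ fixed lie on a line, and so do those with $a$ fixed. So for $i=1,2$,
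\begin{align*}
x(a,i)&=x(1,i)+\frac{x(2,i)-x(1,i)}{\Delta(2,i)-\Delta(1,i)}\big(\Delta(a,i)-\Delta(1,i)\big),\\
x(a,b)&=x(a,1)+\frac{x(a,2)-x(a,1)}{\Delta(a,2)-\Delta(a,1)}\big(\Delta(a,b)-\Delta(a,1)\big).
\end{align*}
Thus $w(a,b)$ is a rational function of $(a,b)$ which is regular at all positive integers. The lemma follows from \eqref{diag}.
\end{proof}

\begin{lemma}\label{rigid}
Let $M$ and $M'$ be simple positive energy $\cA$-modules whose first two weight spaces are lines. Suppose that they have the same lowest weight $\Delta\ne0$, and that $W_0$ has the same eigenvalue $w$ on their lowest weight spaces. Then $M\cong M'$.
\end{lemma}

\begin{proof}
For $y\in\cA$, let $\chi(y)$ and $\chi'(y)$ be the eigenvalues of $y_0$ on the two lowest weight spaces. These are characters of Zhu's algebra, and it suffices to show that $\delta=\chi-\chi'$ is zero \cite{Zh}. Suppose not, and let $d$ be the least weight on which $\delta\ne0$. In Zhu's algebra, $a_{(-1)}b$ is the product of $a$ and $b$ plus terms of lower weight, and $\partial a$ is a multiple of $a$. So $\delta$ vanishes on $C_1(\cA)[d]$. It follows that $d$ is even and $d\ge6$.

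Let $y\in\cA[d-2]$, and let $v$ be a lowest weight vector in either module. Then $y_{-1}v=\alpha L_{-1}v$, where $2\Delta\alpha v=[L_1,y_{-1}]v$. This commutator involves only fields of weight less than $d$, so $\alpha$ is the same for both modules. By \eqref{null}, the eigenvalue $4w\alpha$ of $[W_1,y_{-1}]$ on $v$ is also the same. The commutator formula gives
\begin{equation}\label{four}
\delta(W_{(0)}y)+4\,\delta(W_{(1)}y)=0.
\end{equation}
Similarly, $[W_0,(L_1y)_0]v=0$ gives $\delta(W_{(0)}L_1y)=0$.

The map $e^{L_1}(-1)^{L_0}$ induces an anti-involution of Zhu's algebra \cite{Zh}. The strong generators of $\cA$ have even weight and can be chosen quasi-primary, so they are fixed by it. Hence $\chi$ and $\chi'$ are invariant under this map. For $z$ of the odd weight $d+1$, this says that $2\delta(z)=-\delta(L_1z)$. Take $z=W_{(0)}y$, for which $L_1z=6W_{(1)}y+W_{(0)}L_1y$. We get $\delta(W_{(0)}y)=-3\,\delta(W_{(1)}y)$, and then \eqref{four} gives $\delta(W_{(1)}y)=0$. By \eqref{climb}, $\delta$ vanishes on $\cA[d]$, a contradiction.
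\end{proof}

We are now ready to prove triality.

\begin{thm}\label{main}
Let $K$ be a triple of positive integers, at most one of which is odd. Suppose that $h_1+h_2+h_3=0$ and that $h_2/h_1$ is transcendental. If $(K',h')$ is a simultaneous permutation of $(K,h)$, then $Y_K(h)\cong Y_{K'}(h')$ as conformal vertex superalgebras.
\end{thm}

\begin{proof}
By the definition of $Y_K$ we may assume that $K_3\ge K_2$ and $K_3'\ge K_2'$. If some $K_i=1$, the result follows from Theorems \ref{ideals}(2) and \ref{plus}. So let $\min K_i\ge2$.

Identify $\cA$ with $\cA'$ by Theorem \ref{plus}, and rescale $W'$ so that $W'=W$. Since $\cI_j=\cI_j'$, we have $w_j=w_j'$ for all even $j\ge0$. The two rational functions given by Lemma \ref{rational} therefore coincide, and $w_{-1}=w_{-1}'$. By Theorem \ref{ideals}(2) and Lemma \ref{rigid}, $Y_K^-$ and $Y_{K'}^-$ are isomorphic modules of the same parity.

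We now have two vertex superalgebra structures on one space $V\oplus M$, where $V=Y_K^+$ and $M=Y_K^-$. They agree on $V\times V$ and $V\times M$. By skew-symmetry they also share the operators $y(z):V\to M((z))$ for $y\in M$. Let $\mu_1(y,z)$ and $\mu_2(y,z)$ be the remaining operators $M\to V((z))$. In a simple vertex superalgebra, $a(z)b\ne0$ whenever $a,b\neq0$ \cite[Proposition 11.9]{DL}. By Theorem \ref{ideals}(3), both of our structures inherit this property.

For $y_1,\dots,y_4\in M$, consider
$$F_{12}=\mu_1(y_1,z_1)\,y_2(z_2)\,\mu_2(y_3,z_3)\,y_4(z_4)1,$$
and define $F_{21}$ by exchanging $\mu_1$ and $\mu_2$. Any two adjacent operators in these expressions belong to a common vertex algebra structure. By locality, their matrix coefficients are expansions of rational functions which are supersymmetric in the four pairs $(y_i,z_i)$. By associativity in each structure, $F_{12}$ and
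$$\big(\mu_1(y_1,z_1-z_2)y_2\big)(z_2)\ \big(\mu_2(y_3,z_3-z_4)y_4\big)(z_4)1$$
are expansions of the same rational function. Here the two outer fields belong to $V$, so they can be exchanged by locality. The result is $F_{21}$ with the arguments in the order $3,4,1,2$. By supersymmetry, $F_{12}=F_{21}$.

Set $z_4=0$ in this identity. Suppose that a linear combination of coefficients of expressions $\mu_1(y_3,z)y_4$ vanishes. Then the corresponding combination for $\mu_2$ is killed by $\mu_1(y_1,z_1)y_2(z_2)$, so it vanishes too. The converse holds by symmetry. Hence
$$\mu_1(y_3,z)y_4\mapsto\mu_2(y_3,z)y_4$$
defines a weight-preserving isomorphism of $V$-modules between two nonzero ideals of $V$. By Theorem \ref{ideals}(1), these ideals are equal and are generated by a lowest weight line. The isomorphism is therefore a scalar $\gamma\neq 0$, and $\mu_2=\gamma\mu_1$. Rescaling $M$ by a square root of $\gamma$ identifies the two structures.
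\end{proof}

\section{The case where $K=(3,4,4)$}

This is the smallest triple with $\min K_i\ge3$. Let $E$ and $E'$ be copies of $\C^{2|2}$ with a supersymmetric and a super skew-symmetric form, respectively. Write $V_\Psi$ for the affine vertex algebra at shifted level $\Psi$, normalized as in Section 2. Let $\mathcal B(E')$ be the $bc\beta\gamma$-system generated by $E'$. Exchanging the first two labels of $(4,3,4)$ in Theorem \ref{main} gives
$$\Com\big(V_{\Psi-1}(\osp(E)),\,V_\Psi(\osp_{3|2})\big)\cong
\Com\big(V_{\Psi^{-1}-1}(\osp(E')),\,V_{\Psi^{-1}}(\osp(E'))\otimes\mathcal B(E')\big).$$
Both sides have central charge zero, and the simple quotient of their $\Z_2$-invariant subalgebras is $\C$. So nothing about this isomorphism is visible in the simple quotients. The invariant subalgebra has exactly one nonzero proper ideal, which is generated by $T$. It is freely generated in weights $2,4,6,\dots$ up to its first relation, which has weight $24$. The rest of the algebra is the simple module generated by an even Pfaffian field of weight $9$.

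\begin{thebibliography}{GKO}

\bibitem[Ab]{Ab} S. Abeasis, \emph{Gli ideali $GL(V)$-invarianti in $S(S^2V)$}, Rend. Mat. (6) 13 (1980), 235--262.

\bibitem[AdF]{AdF} S. Abeasis and A. Del Fra, \emph{Young diagrams and ideals of Pfaffians}, Adv. Math. 35 (1980), 158--178.

\bibitem[ACL]{ACL} T. Arakawa, T. Creutzig and A. Linshaw, \emph{$\cW$-algebras as coset vertex algebras}, Invent. Math. 218 (2019), 145--195.

\bibitem[BW]{BW} P. Bowcock and G. Watts, \emph{Null vectors, 3-point and 4-point functions in conformal field theory}, Theoret. Math. Phys. 98 (1994).

\bibitem[Co]{Co} K. Coulembier, \emph{Tensor ideals, Deligne categories and invariant theory}, Selecta Math. 24 (2018).

\bibitem[CL0]{CL0} T. Creutzig and A. Linshaw, \emph{A commutant realization of Odake's algebra}, Transform. Groups 18 (2013), 615--637.

\bibitem[CL1]{CL1} T. Creutzig and A. Linshaw, \emph{Trialities of $\cW$-algebras}, Camb. J. Math. 10 (2022), 69--194.

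\bibitem[CL2]{CL2} T. Creutzig and A. Linshaw, \emph{Trialities of orthosymplectic $\cW$-algebras}, Adv. Math. 409 (2022), 108678.

\bibitem[D]{D} P. Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 209--273.

\bibitem[DKV]{DKV} A. De Sole, V. Kac and D. Valeri, \emph{Classical affine $\cW$-algebras for $\mathfrak{gl}_N$ and associated integrable Hamiltonian hierarchies}, Comm. Math. Phys. 348 (2016), 265--319.

\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{Generalized vertex algebras and relative vertex operators}, Progr. Math. 112, Birkh\"auser, 1993.

\bibitem[E]{E} P. Etingof, \emph{Representation theory in complex rank, II}, Adv. Math. 300 (2016), 473--504.

\bibitem[GR]{GR} D. Gaiotto and M. Rap\v{c}\'ak, \emph{Vertex algebras at the corner}, JHEP 01 (2019), 160.

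\bibitem[GKO]{GKO} P. Goddard, A. Kent and D. Olive, \emph{Virasoro algebras and coset space models}, Phys. Lett. B 152 (1985), 88--92.

\bibitem[K]{K} V. Kac, \emph{Vertex algebras for beginners}, second edition, Amer. Math. Soc., 1998.

\bibitem[KR]{KR} V. Kac and A. Radul, \emph{Representation theory of the vertex algebra $W_{1+\infty}$}, Transform. Groups 1 (1996), 41--70.

\bibitem[KW]{KW} V. Kac and M. Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. 185 (2004), 400--458.

\bibitem[KL]{KL} S. Kanade and A. Linshaw, \emph{Universal two-parameter even spin $\cW_\infty$-algebra}, Adv. Math. 355 (2019), 106774.

\bibitem[LZ]{LZ} G. Lehrer and R. Zhang, \emph{Invariants of the orthosymplectic Lie superalgebra and super Pfaffians}, Math. Z. 286 (2017), 893--917.

\bibitem[P]{P} T. Proch\'azka, \emph{On even spin $\cW_\infty$}, JHEP 06 (2020), 057.

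\bibitem[S]{S} A. Sergeev, \emph{An analog of the classical invariant theory for Lie superalgebras, I, II}, Michigan Math. J. 49 (2001), 113--146, 147--168.

\bibitem[Ze]{Ze} K. Zeng, \emph{Large $N$ vertex algebras via Deligne category}, preprint, 2025.

\bibitem[Zh]{Zh} Y. Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996), 237--302.

\end{thebibliography}

\end{document}
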